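# On cancellation of closed braids and equality in the slice Bennequin inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Write $\alpha\preceq\beta$ if the closed braid $\beta$ is obtained from the closed braid $\alpha$ by adding positive bands. We prove that any such relation between two split braids factors through a common refinement of the two splittings. It follows that an arbitrary split summand can be cancelled from both sides.

As an application, equality in the slice Bennequin inequality implies quasipositivity for a class of slice surfaces of arbitrary genus, which need not be ribbon. In a last subsection we show that cancellation fails by an arbitrarily large amount once negative bands are allowed.

---

Bennequin's inequality [1] bounds the Euler characteristic of a Seifert surface for a closed braid in terms of the exponent sum and the number of strands. Dasbach and Mangum [7] extended it to all points of the Thurston norm, and used the fact that it is an equality for braids that are positive in the band generators. Iida and Suzuki [11] have recently proved the converse: a link for which Bennequin's bound is attained is the closure of such a braid.

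In the four-ball the corresponding question is open. Rudolph [19] showed that the inequality still holds there, with equality for quasipositive braids. It is not known whether equality forces quasipositivity; see [8, Question 7.3] and [12, Problem 1.70]. Breen and Zupan [4] have proved that it does for knots bounding star-shaped ribbon disks. One difficulty is that a surface giving equality need not be isotopic to a complex curve, since a knotted sphere can always be added to it. In general the surface has to be replaced by another one.

We carry out such a replacement for a class of surfaces, by means of a structure theorem for positive cobordisms between closed braids. Let $\oplus$ denote the split sum of braids. Our main result, Theorem 3.1.1, says that if

$$\alpha_1\oplus\alpha_2\preceq\beta_1\oplus\beta_2,$$

then there are four braids $\gamma_{ij}$ with

$$\alpha_i\preceq\gamma_{i1}\oplus\gamma_{i2}\qquad\text{and}\qquad\gamma_{1j}\oplus\gamma_{2j}\preceq\beta_j .$$

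The braids are arbitrary, and no relation between the two splittings is assumed. We draw two consequences.

1. The first is a cancellation law: $\alpha\oplus\omega\preceq\beta\oplus\omega$ implies $\alpha\preceq\beta$. In particular, adding trivial strands creates no new relations between conjugacy classes.

   Orevkov proved that a split sum is quasipositive only if its summands are (see [15, Theorem 3(a)]). In that theorem the lower braid is trivial, so the cobordism can be capped off to a curve in the ball. In our situation neither end need bound a complex curve. The other known case is due to González-Meneses [9]: adding trivial strands does not merge conjugacy classes. There the cobordism has no bands.

2. The second concerns slice surfaces. Rudolph [17] builds a surface in the four-ball from a factorization of $\beta$ into bands. More generally, one can borrow an auxiliary braid $\omega$, pass from $1\oplus\omega$ to $\beta\oplus\omega$ by bands, and glue the two copies of $\omega$ together. These *stably braided* surfaces need not be ribbon, and they can have far larger Euler characteristic than any surface obtained from a factorization of $\beta$ itself.

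   We prove that if one of them gives equality in the slice Bennequin inequality, then $\beta$ is a quasipositive braid.

We do not settle the general question: we do not know that equality, when it holds, is always attained by a stably braided surface.

The proof uses Gromov's foliations of $S^2\times S^2$ by holomorphic spheres [10]. The idea of changing a quasipositive factorization by changing a pencil of holomorphic curves is Orevkov's [14]. We change the projection twice. The first change makes the cobordism a branched surface over the *fibre* plane, and in that position its parts can be pushed up and down freely. The second change makes the pushed surface braided again.

## 1 Braids, bands and cobordisms

### 1.1 The quasipositive order

Let $B_n$, $n\ge 0$, be the braid group, with standard generators $\sigma_i$ and identity $1_n$. We allow the empty braid, $n=0$. The exponent sum of $\beta\in B_n$ is $e(\beta)$, and its *Bennequin number* is

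$$sl(\beta)=e(\beta)-n .$$

A *positive band* is a conjugate of some $\sigma_i$, and a *negative band* is the inverse of a positive band. A braid is *quasipositive* if it is a product, possibly empty, of positive bands.

We write $\sim$ for conjugacy. For $\alpha,\beta\in B_n$ define

$$\alpha\preceq\beta\quad\Longleftrightarrow\quad \beta\sim\alpha q\ \text{ for some quasipositive } q .$$

This is a partial order on conjugacy classes, and $\beta$ is quasipositive if and only if $1_n\preceq\beta$.

For $\alpha\in B_m$ and $\beta\in B_n$, let $\alpha\oplus\beta\in B_{m+n}$ be obtained by placing the two braids side by side. On conjugacy classes this operation is associative and commutative, and it is monotone for $\preceq$ in each summand.

Conjugacy classes correspond to closed braids in $S^1\times\mathbb C$, up to isotopy through closed braids. We use two elementary facts.

* If a closed braid lies in $S^1\times(U_1\cup\dots\cup U_r)$, where the $U_i$ are disjoint open topological disks, then its class is the sum of the classes of its $r$ parts.
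* Its class is unchanged by a loop of orientation-preserving diffeomorphisms of $\mathbb C$, provided the loop extends over a disk.

### 1.2 Braided cobordisms

Let $A=\{a\le x\le b\}$ be an annulus in the cylinder $\mathbb C/2\pi i\mathbb Z$, with coordinate $z=x+iy$. Consider a compact smooth surface $F\subset A\times\mathbb C$ whose projection to $A$ is a branched covering and is a local diffeomorphism outside finitely many interior points. Its boundary consists of two closed braids, $\partial_-F$ over $x=a$ and $\partial_+F$ over $x=b$. Both are read in the direction of increasing $y$.

We call $F$ a *braided cobordism* from $\partial_-F$ to $\partial_+F$ if near each critical point it has one of the forms

$$z-z_0=(w-w_0)^2\qquad\text{or}\qquad z-z_0=(\bar w-\bar w_0)^2 .$$

These are the *positive* and the *negative* branch points, and the monodromy around them is a positive or a negative band. As in [17], a relation $\beta\sim\alpha b_1\cdots b_k$ with bands $b_i$ is realized by a braided cobordism from $\alpha$ to $\beta$ with $k$ branch points of the same signs.

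We also need to allow degenerate positive branch points.

**Lemma 1.2.1.** *Let $F$ be a surface as in the first paragraph of this subsection. Suppose that near each critical point it is the graph $z=\varphi(w)$ of an orientation-preserving branched covering map. Then $\partial_-F\preceq\partial_+F$.*

*Proof.* Up to orientation-preserving homeomorphisms, $\varphi$ is locally $w\mapsto w^m$. As $z$ goes once around the critical value, its $m$ nearby preimages trace out a conjugate of $\sigma_1\cdots\sigma_{m-1}$. So the monodromy around each critical value is quasipositive. Up to conjugacy, $\partial_+F$ is the product of $\partial_-F$ with conjugates of these monodromies. ∎

## 2 Holomorphic spheres in $S^2\times S^2$

### 2.1 Gromov's coordinates

Let $S$ and $S'$ be oriented $2$-spheres. We regard $S\times S'$ as a bundle with base $S$, and write $TS$ and $TS'$ for the two summands of its tangent bundle. An *adapted structure* is given by three smooth pieces of data on $S\times S'$:

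* a plane field $H$ complementary to $TS'$;
* a complex structure $j$ on $H\cong TS$;
* a complex structure $j'$ on $TS'$.

Both $j$ and $j'$ are to induce the given orientations, and both may depend on the point of $S\times S'$. The resulting almost complex structure is $J=j\oplus j'$ on $H\oplus TS'$. All fibres $\{s\}\times S'$ are $J$-holomorphic. We call $J$ *projectable* over an open subset of $S$ if $j$ is there the pull-back of a complex structure on that subset.

We use the following theorem of Gromov [10, §2.4]; see also [13, §9.4]. Let $J$ be tamed by a product symplectic form on $S\times S'$. Suppose that the class $[S\times pt]$ contains an embedded $J$-holomorphic sphere and is not a sum of two or more classes of non-constant $J$-holomorphic spheres. Then the $J$-holomorphic spheres in this class are the fibres of a smooth fibration of $S\times S'$.

We also use positivity of intersections [13, §2.6]: an isolated intersection of two $J$-holomorphic curves has positive multiplicity, which equals one exactly when the intersection is transverse.

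**Lemma 2.1.1.** *Let $J$ be an adapted structure for which some sphere $S\times\{w\}$ is holomorphic, and let $s_0\in S$. Then there is a smooth map $u\colon S\times S'\to S'$ with the following properties. Each $u(s,\cdot)$ is an orientation-preserving diffeomorphism, $u(s_0,\cdot)$ is the identity, and the level sets of $u$ are exactly the $J$-holomorphic spheres in the class $[S\times pt]$.*

*Proof.* Let $\Omega$ and $\Omega'$ be area forms on $S$ and $S'$. For large $\lambda$ the form $\lambda\Omega+\Omega'$ tames $J$.

Both factor classes have holomorphic representatives of square zero. Hence every $J$-holomorphic sphere has non-negative intersection number with both, and $[S\times pt]$ cannot decompose. So Gromov's theorem applies.

Each sphere of the resulting fibration meets each fibre $\{s\}\times S'$ once and transversally. Label it by its intersection with $\{s_0\}\times S'$. ∎

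We call these spheres the *leaves* of $J$. Each leaf is the graph of a smooth map $\zeta\colon S\to S'$. In the coordinates $(s,u)$ both families of factor spheres are holomorphic.

**Lemma 2.1.2.** *Suppose that both families of factor spheres in $S\times S'$ are $J$-holomorphic, with their given orientations. Let $F$ be a connected embedded $J$-holomorphic curve without boundary, not necessarily compact. Then:*

1. *At each point of $F$ the differential of either projection is zero or an orientation-preserving isomorphism. The two differentials are not both zero.*
2. *Each projection is either constant, or locally an orientation-preserving branched covering map with isolated critical points.*

*Proof.* The first statement holds because $TF$, $TS$ and $TS'$ are complex lines.

The differential of a projection is complex linear for complex structures that vary smoothly along $F$. So the projection is locally quasiregular. By Stoïlow's factorization theorem, if it is not constant it is locally a holomorphic function composed with an orientation-preserving homeomorphism. A critical point is a tangency of $F$ with a holomorphic sphere. It therefore has local degree at least two, and such points are isolated. ∎

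### 2.2 Long collars

The next lemma controls the leaves over a part of the base. It is a length–area argument.

Let $P\subset S$ be a compact connected subsurface with non-empty boundary. Let $N$ be a closed exterior collar of $\partial P$, and put $P^+=P\cup N$. Let $W\subset S'$ be an open set identified, preserving orientation, with $\mathbb C$ or with $\mathbb C/2\pi i\mathbb Z$. Write $\xi+i\eta$ for the coordinate on $W$, and let $K\subset W$ be compact.

**Lemma 2.2.1.** *Let $J_t$, $t=1,2,\dots$, be adapted structures such that:*

1. *the spheres $S\times\{w\}$ with $w\notin K$ are $J_t$-holomorphic;*
2. *$J_t$ is projectable over a fixed neighbourhood of $P^+$, and is independent of $t$ over a fixed neighbourhood of $\partial P^+$;*
3. *the conformal modulus of each component of $N$ tends to infinity with $t$;*
4. *on $P^+\times\{|\xi|<1\}$ we have $H=TS$, and $j'$ is the complex structure of the coordinate $\xi+i\eta$.*

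*Then the following holds for all large $t$. If a leaf $\zeta$ of $J_t$ satisfies $\xi\circ\zeta=0$ at some point of $P$, then $|\xi\circ\zeta|<1$ on all of $P$.*

*Proof.* By (1), a leaf is either constant or takes all its values in $K$. We need only consider leaves with values in $K$.

First, $d\zeta$ is bounded along $\partial P^+$, uniformly in $t$ and in the leaf. Indeed, near $\partial P^+$ the map $s\mapsto(s,\zeta(s))$ is holomorphic for fixed structures on source and target. If its derivatives were unbounded, the usual rescaling [13, §4.2] would give a non-constant holomorphic map from $\mathbb C$ to a single fibre $\{s\}\times S'$, with image in $K$. The fibre is conformally the Riemann sphere, and $K$ omits an open subset of it. This contradicts Liouville's theorem.

Since $S$ is simply connected, $\zeta^*d\eta=dh$ for a real function $h$. Put $f=\xi\circ\zeta$, and let

$$v=\max\{-1,\min\{1,f\}\}.$$

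By (4), the function $f+ih$ is holomorphic on the part of $P^+$ where $|f|<1$. On the rest of $P^+$ we have $dv=0$ almost everywhere. The Dirichlet integral of the Lipschitz function $v$ is therefore

$$\int_{P^+}|dv|^2=\int_{P^+}dv\wedge dh=\int_{\partial P^+}v\,dh\le C,$$

where $C$ does not depend on $t$ or on the leaf.

Let $b$ be the number of components of $N$. The interior of each is conformally a cylinder of circumference $2\pi$ and length at least $T$, where $T\to\infty$ with $t$. Each such cylinder contains a core circle with $\int|\partial_\theta v|^2\,d\theta\le C/T$. On this circle the values of $v$ lie in an interval of length at most $\sqrt{2\pi C/T}$. The $b$ circles so chosen bound a surface $P'$ with $P\subset P'\subset P^+$.

Let $c\in(-1,1)$ be a regular value of $f$ that is not taken on $\partial P'$. Then $f^{-1}(c)\cap P'$ is a union of circles. By the Cauchy–Riemann equations, $h$ has nowhere vanishing derivative along each of them. This is impossible on a circle, so $f^{-1}(c)\cap P'$ is empty.

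By Sard's theorem, $v(P)$ has measure at most $b\sqrt{2\pi C/T}$. Since $P$ is connected, $v(P)$ is an interval. Its length is less than $1$ for large $t$, which proves the lemma. ∎

## 3 Positive cobordisms between split braids

### 3.1 The refinement theorem

**Theorem 3.1.1.** *Let $\alpha_1,\alpha_2,\beta_1,\beta_2$ be braids with $\alpha_1\oplus\alpha_2\preceq\beta_1\oplus\beta_2$. Then there are braids $\gamma_{ij}$, $i,j\in\{1,2\}$, possibly empty, such that*

$$\alpha_i\preceq\gamma_{i1}\oplus\gamma_{i2}\quad(i=1,2),\qquad\qquad \gamma_{1j}\oplus\gamma_{2j}\preceq\beta_j\quad(j=1,2).$$

*Proof.* Let $Z$ be the Riemann sphere obtained from the cylinder $\mathbb C/2\pi i\mathbb Z$, with coordinate $z=x+iy$, by adding two poles $z_\pm$ at $x=\pm\infty$. Put $A=\{|x|\le3\}$ and $\hat{\mathbb C}=\mathbb C\cup\{\infty\}$.

Choose a braided cobordism $\tilde F$ from $\alpha_1\oplus\alpha_2$ to $\beta_1\oplus\beta_2$ over the larger annulus $\{|x|\le4\}$, with only positive branch points. We arrange that:

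* all branch points lie over $|x|<1$;
* over $x\le-1$ the sheets of $\alpha_1$ lie in $\operatorname{Re}w<-2$, and those of $\alpha_2$ lie in $\operatorname{Re}w>2$;
* over $x\ge1$ the same holds for $\beta_1$ and $\beta_2$.

Let $F$ be the part of $\tilde F$ over $A$.

**Step 1: a new fibre coordinate.** We construct adapted structures on $Z\times\hat{\mathbb C}$, with base $Z$.

Away from the branch points, $T\tilde F$ is the graph of a real linear map $\tau\colon TZ\to T\mathbb C$. Each branch point has a small neighbourhood in $\tilde F$, lying over $|x|<1$, which is a complex curve. Let $\rho\colon\tilde F\to[0,1]$ be smooth, equal to $0$ near the branch points and equal to $1$ outside these neighbourhoods.

Extend $\rho\tau$ to a smooth section of $\operatorname{Hom}(TZ,T\mathbb C)$ that has compact support in $Z\times\mathbb C$ and vanishes on $\{|x|\ge1\}\times\{|\operatorname{Re}w|\le1\}$. Let $H$ be its graph, and let $j'$ be the standard structure of $\hat{\mathbb C}$. Let $j_t$ be complex structures on $Z$ that are standard outside $\{2.1<|x|<2.9\}$ and for which the moduli of the two annuli $\{2\le\pm x\le3\}$ tend to infinity.

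The surface $\tilde F$ is holomorphic for each of the resulting structures $J_t$. Where $\rho=1$, its tangent plane is $H$. At its other points $H$ is a complex line for the standard structure, so $J_t$ is standard there, and $\tilde F$ is a complex curve.

Apply Lemma 2.2.1 to each of the disks $P_\pm=\{\pm x\ge3\}$, with the collar $\{2\le\pm x\le3\}$, with $\xi=\operatorname{Re}w$, and with a large disk as $K$. Fix a value of $t$ for which the conclusion holds for both. Let $u(z,w)$ be given by Lemma 2.1.1. It equals $w$ when $|w|$ is large. Define two properly embedded lines in $\mathbb C$:

$$R=u(z_-,i\mathbb R),\qquad L=u(z_+,i\mathbb R).$$

Over $P_-$ the leaves labelled by points of $R$ stay in the strip $|\operatorname{Re}w|<1$. Hence $u$ maps the connected sets $P_-\times\{\operatorname{Re}w<-1\}$ and $P_-\times\{\operatorname{Re}w>1\}$ into $\mathbb C\setminus R$. They go to different sides of $R$, as one sees over $z_-$. The same holds for $L$ over $P_+$.

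From now on we use the coordinates $(z,u)$. The change of coordinates extends over the disks $P_\pm$, so it does not alter the classes of the four braids. We have reached the following position.

* $\tilde F$ is holomorphic for a structure $J$ for which both families of factor spheres are holomorphic.
* The line $R$ has sides $R_1,R_2$, and the part $\alpha_i$ of $\partial_-F$ has its $u$-coordinate in $R_i$.
* The line $L$ has sides $L_1,L_2$, and the part $\beta_j$ of $\partial_+F$ has its $u$-coordinate in $L_j$.

**Step 2: pushing the surface.** Let $V\subset\mathbb C$ be the set of values of $u$ at those points of $F$ where $dz|_F$ or $du|_F$ vanishes. By Lemma 2.1.2, applied to the interior of $\tilde F$, the set $V$ is finite. A component on which $u$ is constant contributes one value. After a small compactly supported isotopy of the two lines, we may assume that $R$ and $L$ miss $V$.

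We claim that

$$R\cap L\cap u(F)=\emptyset. \tag{1}$$

Let $u_0\in R\cap L$. The line $R$ joins $u_0$ to infinity in the complement of $u(\partial_-F)$. The line $L$ joins it to infinity in the complement of $u(\partial_+F)$. So $u(\partial F)$ has winding number zero about $u_0$, and the map $u|_F$ has degree zero over $u_0$. Since $u_0\notin V$, every preimage of $u_0$ counts $+1$, by Lemma 2.1.2. Hence there is no preimage, which proves (1).

Consider the compact sets

$$F_R=F\cap(A\times R),\qquad F_L=F\cap(A\times L).$$

The first misses $\{x=-3\}$, and the second misses $\{x=3\}$. Choose increasing diffeomorphisms $\phi_R,\phi_L$ of $\mathbb R$ with

$$\phi_R(x)>2\ \text{ on }F_R,\qquad \phi_L(x)<-2\ \text{ on }F_L .$$

We can take both to be the identity for $|x|\ge3-\varepsilon$, for some $0<\varepsilon<1$.

By (1), the compact sets $u(F_R)$ and $u(F_L)$ are disjoint. Choose a smooth function $\kappa\colon\hat{\mathbb C}\to[0,1]$ that equals $1$ on the first and $0$ on the second. Then

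$$\Phi(x+iy,\,u)=\bigl(\kappa(u)\phi_R(x)+(1-\kappa(u))\phi_L(x)+iy,\ u\bigr)$$

is a diffeomorphism of $Z\times\hat{\mathbb C}$. The surface $F'=\Phi(F)$ agrees with $F$ near its boundary, and

$$x>2\ \text{ on }F'\cap(A\times R),\qquad\qquad x<-2\ \text{ on }F'\cap(A\times L). \tag{2}$$

In general the projection of $F'$ to $A$ is no longer a branched covering. The next step repairs this.

**Step 3: a new base coordinate.** The set $\Gamma=R\cup L\cup\{\infty\}$ is a compact connected proper subset of $\hat{\mathbb C}$. By (2) and compactness, it has an open neighbourhood $O\ne\hat{\mathbb C}$, disjoint from $V$, such that

$$F'\cap\bigl(\{|x|\le2\}\times O\bigr)=\emptyset. \tag{3}$$

Choose a compact connected subsurface $P$ that contains $\Gamma$ in its interior, and an exterior collar $N$ with $P^+=P\cup N\subset O$.

We now exchange the roles of the factors: $\hat{\mathbb C}$ is the base and $Z$ is the fibre. The structure $\Phi_*J$ is adapted, with plane field $H^\circ=\Phi_*(T\hat{\mathbb C})$, and $F'$ is holomorphic for it. Over $O$, the tangent plane of $F'$ is a complex line different from both $H^\circ$ and $TZ$, because $O$ misses $V$. It is therefore the graph of an orientation-preserving isomorphism

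$$\tau'\colon H^\circ\longrightarrow TZ .$$

We change the three pieces of data of $\Phi_*J$, inside a compact subset of $Z\times O$, as follows.

* Change $H^\circ$ inside $\{|x|<2\}\times O$, so that it equals $T\hat{\mathbb C}$ on $\{|x|\le1\}\times P^+$. By (3), nothing changes along $F'$.
* Replace $j$ by structures $j_t$ that are projectable over a fixed neighbourhood of $P^+$. Choose them so that they depend on $t$ only over a compact subset of the interior of $N$, and so that the moduli of the components of $N$ tend to infinity.
* Replace $j'$ by structures $j'_t$ that equal $\tau' j_t\,\tau'^{-1}$ along $F'$ over $O$, and that are standard on $\{|x|\le1\}\times P^+$. Choose these also to depend on $t$ only over a compact subset of the interior of $N$.

These choices are possible because the complex structures on an oriented plane form a contractible space. In the last item, the two prescriptions are made on disjoint closed sets, by (3). The first of them agrees with the old $j'$ wherever $j$ was left unchanged.

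For each of the new structures, $F'$ is holomorphic. So are the spheres $\{z\}\times\hat{\mathbb C}$ with $z$ outside $K=\{|x|\le3-\varepsilon\}$. Lemma 2.2.1 applies, with the cylinder as $W$ and with $\xi=x$.

Fix a large $t$. Lemma 2.1.1, with base point $\infty$, gives a new coordinate $z'=x'+iy'$ in place of $z$. It equals $z$ when $u=\infty$, and also outside $K$.

Since $\infty\in P$, the leaves with $x'=0$ stay in $|x|<1$ over $P$. So $x'$ has no zero on the connected sets $\{1\le x\le3\}\times P$ and $\{-3\le x\le-1\}\times P$. It is positive on the first and negative on the second, because $x'=x$ near $\partial A$. By (2), (3) and compactness, for every $c$ close enough to $0$ we have

$$x'>c\ \text{ on }F'\cap(A\times R),\qquad x'<c\ \text{ on }F'\cap(A\times L),\qquad x'\ne c\ \text{ on }F'\cap(A\times P). \tag{4}$$

**Step 4: cutting.** We work in the coordinates $(z',u)$.

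Every component of $F'$ has boundary, and near the boundary $z'=z$ is a local diffeomorphism. By Lemma 2.1.2, the map $z'\colon F'\to A$ is a branched covering with finitely many critical points. At a critical point $du|_{F'}$ is an orientation-preserving isomorphism. So near that point $F'$ is the graph $z'=\varphi(u)$ of an orientation-preserving branched covering map. Thus $F'$ satisfies the hypotheses of Lemma 1.2.1.

Choose $c$ as in (4) so that the circle $\{x'=c\}$ contains no critical value. Then

$$\gamma=F'\cap\{x'=c\}$$

is a closed braid whose $u$-coordinate avoids $P$. Since $P$ is connected, $\hat{\mathbb C}\setminus P$ is a finite union of disjoint open disks. Each of them lies in one of the four sets $R_i\cap L_j$. Let $\gamma_{ij}$ be the sum of the parts of $\gamma$ in the disks contained in $R_i\cap L_j$.

By (4), the surface $F'\cap\{x'\le c\}$ has no point with $u\in R$. Its part with $u\in R_i$ is therefore a union of components. This part runs from $\alpha_i$ to $\gamma_{i1}\oplus\gamma_{i2}$, and Lemma 1.2.1 gives

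$$\alpha_i\preceq\gamma_{i1}\oplus\gamma_{i2}.$$

In the same way $F'\cap\{x'\ge c\}$ has no point with $u\in L$. Its part with $u\in L_j$ shows that $\gamma_{1j}\oplus\gamma_{2j}\preceq\beta_j$. ∎

**Remark 3.1.2.** The splitting theorem in [15, Theorem 3(a)] follows by induction on the number of strands: if $\beta_1\oplus\beta_2\in B_n$ is quasipositive, apply Theorem 3.1.1 with $\alpha_1=1_{n-1}$ and $\alpha_2=1_1$.

### 3.2 Cancellation

Theorem 3.1.1 is an analogue of the Riesz refinement property for ordered monoids. Since the number of strands is finite, it implies cancellation.

**Theorem 3.2.1.** *Let $\alpha,\beta\in B_n$, and let $\omega$ be any braid. If $\alpha\oplus\omega\preceq\beta\oplus\omega$, then $\alpha\preceq\beta$.*

*Proof.* We use induction on the number of strands of $\omega$, for all $n,\alpha,\beta$ at once. If $\omega$ is empty there is nothing to prove. Otherwise Theorem 3.1.1 gives

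$$\alpha\preceq\gamma_{11}\oplus\gamma_{12},\qquad \gamma_{11}\oplus\gamma_{21}\preceq\beta,\qquad \gamma_{12}\oplus\gamma_{22}\preceq\omega\preceq\gamma_{21}\oplus\gamma_{22}.$$

If $\gamma_{22}$ has as many strands as $\omega$, then $\gamma_{12}$ and $\gamma_{21}$ are both empty. If it has fewer, it can be cancelled from the last relation, by induction. In either case $\gamma_{12}\preceq\gamma_{21}$. Therefore

$$\alpha\preceq\gamma_{11}\oplus\gamma_{12}\preceq\gamma_{11}\oplus\gamma_{21}\preceq\beta .\qquad\blacksquare$$

Already for a single trivial strand this gives a statement about braid words.

**Corollary 3.2.2.** *Let $v$ and $w$ be words in the standard generators that represent conjugate elements of $B_{n+1}$. Suppose that $\sigma_n$ occurs in $v$ only with positive exponents, and in $w$ only with negative exponents. Let $\alpha,\beta\in B_n$ be obtained from $v,w$ by deleting all letters $\sigma_n^{\pm1}$. Then $\alpha\preceq\beta$ in $B_n$.*

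*In particular, if $\alpha\sigma_n\sim\beta\sigma_n^{-1}$, then $\beta$ is conjugate in $B_n$ to the product of $\alpha$ with two positive bands.*

*Proof.* Inserting a letter $\sigma_n$, or deleting a letter $\sigma_n^{-1}$, multiplies a braid by a positive band. Hence

$$\alpha\oplus1_1\preceq v\sim w\preceq\beta\oplus1_1,$$

and Theorem 3.2.1 applies. The number of bands is $e(\beta)-e(\alpha)$. ∎

## 4 The Bennequin number and the stable rank

### 4.1 Stably braided surfaces

For $\beta\in B_n$ with closure $\hat\beta$, let $\chi_4(\hat\beta)$ be the largest Euler characteristic of a smooth compact oriented surface in the four-ball that has boundary $\hat\beta$ and no closed components. The slice Bennequin inequality [19] reads

$$sl(\beta)\le-\chi_4(\hat\beta).$$

Rudolph's *rank* $\operatorname{rk}(\beta)$ is the least number of bands, of either sign, whose product is $\beta$ [17]. We define the *stable rank* $\operatorname{srk}(\beta)$ to be the least $k$ such that

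$$\beta\oplus\omega\sim(1_n\oplus\omega)\,b_1\cdots b_k \tag{5}$$

for some braid $\omega$ and some bands $b_1,\dots,b_k$ of either sign.

A relation (5) yields slice surfaces in the following way.

* Take any braided cobordism $F$ from $1_n\oplus\omega$ to $\beta\oplus\omega$ over $\{0\le x\le1\}$, with $k$ branch points. Arrange that at both ends $\omega$ is represented by the same closed braid $\hat\omega\subset S^1\times E$, where $E$ is a small disk about $w=1$, and that the other summand lies in $\operatorname{Re}w<0$.
* Prolong the ends $1_n$ and $\beta$ as products, to $x=-1$ and to $x=2$.
* In the $(x,w)$-space $(-1,2)\times\mathbb C$, join $\{1\}\times E$ to $\{0\}\times E$ by an untwisted tube $E\times[0,1]$ that passes around the far right, as when one closes a braid. Add to $F$ the annuli $\hat\omega\times[0,1]\subset S^1\times E\times[0,1]$.
* Attach a disk to the base annulus along $x=-1$, and cap off $1_n$ by $n$ constant sections over this disk.

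The result is an embedded oriented surface in a bidisk, with boundary $\hat\beta$ and Euler characteristic $n-k$.

If it has closed components, we delete them. This deletes some components of $F$, together with the same components of $\hat\omega$ at both ends. What remains comes from another relation of the form (5), with no more bands than before. We call the surfaces without closed components obtained in this way *stably braided surfaces for $\beta$*. For empty $\omega$ they are Rudolph's braided surfaces. Altogether,

$$sl(\beta)\ \le\ -\chi_4(\hat\beta)\ \le\ \operatorname{srk}(\beta)-n\ \le\ \operatorname{rk}(\beta)-n .$$

**Theorem 4.1.1.** *For $\beta\in B_n$ the following are equivalent:*

1. *some stably braided surface $\Sigma$ for $\beta$ satisfies $sl(\beta)=-\chi(\Sigma)$;*
2. *$\operatorname{srk}(\beta)=e(\beta)$;*
3. *$\beta$ is quasipositive.*

*Proof.* In a relation (5), the exponent sum $e(\beta)$ is the number of positive bands minus the number of negative bands. So $k\ge e(\beta)$, with equality exactly when all bands are positive.

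A stably braided surface with $k$ branch points has $-\chi=k-n$. Hence (1) implies (2).

If (2) holds, then $1_n\oplus\omega\preceq\beta\oplus\omega$ for some $\omega$. Theorem 3.2.1 gives $1_n\preceq\beta$, which is (3).

Finally, (3) implies (1), with $\omega$ empty. ∎

By Rudolph's theorem [18], the closure of a quasipositive braid bounds a piece of a complex curve in the four-ball. So a stably braided surface that gives equality can be replaced by a complex curve. In general it cannot be isotoped to one.

**Example 4.1.2.** Let $g$ be a geometric braid on $m+1$ strands, parametrized by $x\in[0,1]$, whose closure is a non-trivial knot $\mathcal K$. Then

$$F=\{(x+iy,w): w\in g(x)\}$$

is a braided cobordism from $1_1\oplus1_m$ to itself, without branch points.

The construction above closes $m$ strands of $g$. It produces the product of $S^1$ with a knotted arc, capped at one end. This is a stably braided disk $\Sigma$ for $1_1$, and $sl(1_1)=-1=-\chi(\Sigma)$.

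The cap kills the $S^1$ factor of the fundamental group. So the group of the complement of $\Sigma$ is the group of $\mathcal K$, as in Artin's spinning construction. It is not cyclic, and so is not a quotient of the group of the boundary unknot. Hence $\Sigma$ is not ribbon. In particular it is not isotopic to a braided surface or to a piece of a complex curve.

### 4.2 The difference between the rank and the stable rank

Theorem 4.1.1 says that $\operatorname{srk}-e$ vanishes exactly when $\operatorname{rk}-e$ does. We finish by showing that the first quantity gives no bound for the second.

The upper bound below is the displacement trick used in [6]; compare the bounds on the four-ball genus in [3]. The lower bound uses counting functions in the manner of Brooks [5], with values in a compact group as in Rolli [16]. For the corresponding word norm on free groups, see [2]. We write $[g,h]=ghg^{-1}h^{-1}$.

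**Proposition 4.2.1.** *Let $a=\sigma_2^{-2}\sigma_1$ and $b=\sigma_2^{-3}\sigma_1$ in $B_3$, and let $\beta_N=[a^N,b^N]$ for $N\ge1$. Then $e(\beta_N)=0$, and*

$$\operatorname{srk}(\beta_N)\le36,\qquad \operatorname{rk}(\beta_N)\ge\frac N{27}-1 .$$

*Proof.* Let $g,h\in B_3\subset B_6$. Let $\delta\in B_6$ be the positive braid with nine crossings that exchanges the first three strands with the last three. Then $\delta g\delta^{-1}$ commutes with $h$, so

$$[g,h]=\bigl[[g,\delta],h\bigr].$$

The braid $[g,\delta]$ is a product of $18$ bands, and so the right-hand side is a product of $36$ bands. This proves the upper bound, with $\omega=1_3$.

For the lower bound, pass to the quotient of $B_3$ by its centre,

$$G=\langle s,t\mid s^2,\ t^3\rangle,\qquad s=\sigma_1\sigma_2\sigma_1,\quad t=\sigma_1\sigma_2 .$$

In $G$ we have $\sigma_1=t^{-1}s$ and $\sigma_2^{-1}=ts$. Each $g\in G$ has a unique normal form, alternating between $s$ and $t^{\pm1}$. Let $\epsilon(g)$ be the sequence of signs of the letters $t^{\pm1}$ in it. For a sign sequence $C$, let $\bar C$ be obtained by reversing the order and changing all signs. Then $\epsilon(g^{-1})=\overline{\epsilon(g)}$.

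Put $\theta=\pi/(2N)$. We work in the group of unit quaternions, with its bi-invariant spherical metric $d$. Given a sign sequence $C$, cut it into maximal runs of equal signs. Assign

* $\exp(\pm\mathbf i\theta)$ to a run of exactly two signs $\pm$,
* $\exp(\pm\mathbf j\theta)$ to a run of exactly three signs $\pm$,
* $1$ to every other run.

Let $\mu(C)$ be the ordered product of these quaternions. Then $\mu(\bar C)=\mu(C)^{-1}$. Concatenation merges at most two runs into one, so

$$d\bigl(\mu(CD),\mu(C)\mu(D)\bigr)\le3\theta .$$

Write $\mu(g)$ for $\mu(\epsilon(g))$. When two normal forms are multiplied, a common part cancels and at most one pair of letters merges. Thus

$$\epsilon(g)=D\,p\,C,\qquad \epsilon(h)=\bar C\,q\,D',\qquad \epsilon(gh)=D\,r\,D',$$

where $p,q,r$ have length at most one. It follows that

$$d\bigl(\mu(gh),\mu(g)\mu(h)\bigr)\le18\theta. \tag{6}$$

We have $\mu(\sigma_1^{\pm1})=1$. By (6), the value of $\mu$ on a band is within $36\theta$ of $1$, and its value on a product of $k$ bands is within $54k\theta$ of $1$.

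On the other hand, $\epsilon(a^N)=(+\,+\,-)^N$ and $\epsilon(b^N)=(+\,+\,+\,-)^N$. Hence $\mu(a^N)=\mathbf i$ and $\mu(b^N)=\mathbf j$. By (6), the quaternion $\mu(\beta_N)$ is within $54\theta$ of $[\mathbf i,\mathbf j]=-1$.

If $\beta_N$ is a product of $k$ bands, we conclude that

$$2N\theta=\pi\le54(k+1)\theta .$$

This is the lower bound. ∎

## References

[1] D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108 (1983), 87–161.

[2] M. Brandenbursky, Ś. R. Gal, J. Kędra and M. Marcinkowski, *Cancelation norm and the geometry of biinvariant word metrics*, arXiv:1310.2921.

[3] M. Brandenbursky and J. Kędra, *Concordance group and stable commutator length in braid groups*, arXiv:1402.3191.

[4] J. Breen and A. Zupan, *Convex ribbon disks, quasipositivity, and Lagrangian sliceness*, arXiv:2611.05331.

[5] R. Brooks, *Some remarks on bounded cohomology*, in: Riemann Surfaces and Related Topics, Ann. of Math. Stud. 97 (1981), 53–63.

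[6] D. Burago, S. Ivanov and L. Polterovich, *Conjugation-invariant norms on groups of geometric origin*, arXiv:0710.1412.

[7] O. T. Dasbach and B. S. Mangum, *On McMullen's and other inequalities for the Thurston norm of link complements*, Algebr. Geom. Topol. 1 (2001), 321–347.

[8] J. B. Etnyre and J. Van Horn-Morris, *Monoids in the mapping class group*, Geom. Topol. Monogr. 19 (2015), 319–365.

[9] J. González-Meneses, *Geometric embeddings of braid groups do not merge conjugacy classes*, Bol. Soc. Mat. Mex. 20 (2014), 297–305.

[10] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985), 307–347.

[11] N. Iida and T. Suzuki, *Bennequin-sharp links are strongly quasipositive*, arXiv:2611.38740.

[12] R. İ. Baykur, R. C. Kirby and D. Ruberman (eds.), *K3: A New Problem List in Low-Dimensional Topology*, 2026.

[13] D. McDuff and D. Salamon, *$J$-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc. Colloq. Publ. 52, 2012.

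[14] S. Yu. Orevkov, *Markov moves for quasipositive braids*, C. R. Acad. Sci. Paris Sér. I Math. 331 (2000), 557–562.

[15] S. Yu. Orevkov, *Quasipositive links and connected sums*, arXiv:1906.03454.

[16] P. Rolli, *Quasi-morphisms on free groups*, arXiv:0911.4234.

[17] L. Rudolph, *Braided surfaces and Seifert ribbons for closed braids*, Comment. Math. Helv. 58 (1983), 1–37.

[18] L. Rudolph, *Algebraic functions and closed braids*, Topology 22 (1983), 191–202.

[19] L. Rudolph, *Quasipositivity as an obstruction to sliceness*, Bull. Amer. Math. Soc. 29 (1993), 51–59.
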